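# Unbounded Asymmetry of Quantum Information Scrambling in $\mathbb Z_3$ Parafermion Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that information can spread at different speeds to the left and to the right in inversion-invariant $\mathbb Z_3$ parafermion chains. We prove that such an asymmetry can survive on the infinite chain at arbitrarily long times, and that it can be arbitrarily large. For every $n\ge60$ we give an explicit time-independent, translation- and inversion-invariant Hamiltonian of range $n$. Its left butterfly velocity is at most $1+1/n$, and its right butterfly velocity is at least $[n/(5\ln n)]^{2/3}-1-1/n$. The lower bound comes from a general mechanism: a conserved parafermion mode with drift velocity $v$ forces the block-averaged out-of-time-ordered correlator to vanish throughout the wedge $0<x<vt$. The same mechanism proves ballistic scrambling for the nearest-neighbor hopping chain whenever $\cos3\theta\neq0$, where $\theta$ is the hopping phase.

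---

Parafermions generalize Majorana fermions by replacing the exchange sign with a root of unity. They describe non-Abelian defects of fractionalized topological phases and are candidate components of topological quantum computers [1]. Their exchange phase depends on which of two parafermions stands on the left. The algebra therefore distinguishes the two directions of a chain even when the Hamiltonian does not. Here we study how strongly this can affect the spreading of quantum information.

This spreading is measured by out-of-time-ordered correlators (OTOCs), whose fronts define left and right butterfly velocities. Unequal velocities were observed numerically for Abelian anyons [2] and for chiral spin chains [3]. Zhang and Deng [4] found them for inversion-invariant $\mathbb Z_3$ parafermion chains, using finite-time simulations of up to 200 sites. Asymmetric infinite-temperature Green's functions have since been reported for hard-core anyons [5].

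Exact results are more limited. Zhang and Khemani [6] computed unequal velocities for chains that map to free fermions. Stahl, Khemani and Huse [3] obtained arbitrarily large asymmetry in staircase circuits, and suggested that Hamiltonians should become more asymmetric as their range grows. We know of no proof of unequal velocities for a static parafermion chain, nor of unbounded asymmetry for a static chain without a free-particle description. The difficulty is that a proof needs a lower bound on one front which exceeds an upper bound on the other.

In this paper we answer two questions. (a) Can an inversion-invariant parafermion chain have unequal butterfly velocities in the long-time limit, and by how much? (b) What forces a front to move? For (a), we construct chains of range $n$ whose velocity ratio is at least of order $(n/\ln n)^{2/3}$. For (b), we show that the exchange phase turns a single drifting conserved mode into complete scrambling. All results are analytic, and the proofs are in the Supplementary Materials.

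***The model Hamiltonians.—*** Let $\alpha_j^3=1$, $\alpha_j^\dagger=\alpha_j^2$ and $\alpha_j\alpha_k=\omega\alpha_k\alpha_j$ for $j<k$, where $j,k\in\mathbb Z$ and $\omega=e^{2\pi i/3}$. We write $\langle\cdot\rangle$ for the normalized trace and $\alpha_j(t)=e^{iHt}\alpha_je^{-iHt}$. The model of Ref. [4] is

$$H_{\rm hop}=\sum_j\left(-t_1e^{i\theta}\alpha_j^\dagger\alpha_{j+1}+t_2e^{i\phi}\alpha_j^\dagger\alpha_{j+2}+{\rm H.c.}\right).\tag{1}$$

An orthonormal operator basis is given by the strings

$$W(\mu)=\omega^{\sum_{j<k}\mu_j\mu_k}\prod_j\alpha_j^{\mu_j},$$

where $\mu\in\mathbb Z_3^{\mathbb Z}$ has finite support and the product is in increasing order. They satisfy

$$W(\mu)W(\nu)=\omega^{-s(\mu,\nu)}W(\mu+\nu),\qquad s(\mu,\nu)=\sum_{j,k}{\rm sgn}(k-j)\,\mu_j\nu_k .\tag{2}$$

The *charge* of a string is $\sum_j\mu_j$ mod 3. Let $e_j$ be the unit vectors and $d_j=e_{j+1}-e_j$. We call a Hamiltonian *short-ranged* if it is a translation-invariant sum of neutral terms on intervals $[j,j+m]$, with norms decaying exponentially in $m$.

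To define our chains, put

$$\Delta=\zeta^2-\zeta+1,\qquad a=\frac{\zeta(\zeta-1)}{\Delta},\qquad b=\frac{1-\zeta}{\Delta},$$

$$Y_{j,r}(\zeta)=\sum_{\sigma\in\{\pm1\}^r}a^{\,r-1-f(\sigma)}\,b^{\,f(\sigma)}\,W(\sigma_1d_j+\dots+\sigma_rd_{j+r-1}),\tag{3}$$

where $f(\sigma)$ counts the sign changes in $\sigma$. Terms with $f=0$ are hoppings over a distance $r$, and each sign change inserts one more parafermion. Set

$$J(\zeta)=-\frac{\zeta}{\sqrt3\,\Delta^2}\sum_j\sum_{r\ge1}Y_{j,r}(\zeta),\qquad K=\int_1^\zeta J(\zeta')\,d\zeta'=\sum_{m\ge1}z^mQ_m,\qquad \zeta^3=\frac{1+z}{1-z}.\tag{4}$$

The Taylor coefficient $Q_m$ has range at most $m$. Up to a positive factor and the relabeling $\alpha_j\to\omega^j\alpha_j$, $Q_1$ is Eq. (1) with $\theta=t_2=0$, the critical three-state Potts chain. The other $Q_m$ are local conserved charges of that chain. Our Hamiltonians are

$$H_n=\sum_{m=1}^n z_n^{\,m}\,Q_m,\qquad z_n=n^{-10/n}.\tag{5}$$

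As in Ref. [4], the generalized squared commutator is

$$C_{j,k}(t)=\big\|\alpha_j(t)\alpha_k-\omega^{{\rm sgn}(k-j)}\alpha_k\alpha_j(t)\big\|_2^2,\qquad \|X\|_2^2=\langle X^\dagger X\rangle .$$

For an interval $I$ not containing $0$, we also average the OTOC over all strings $B$ supported in $I$:

$$\mathcal F_I(t)=3^{-|I|}\sum_B\frac{\langle\alpha_0^\dagger(t)B^\dagger\alpha_0(t)B\rangle}{\langle\alpha_0^\dagger B^\dagger\alpha_0B\rangle}.\tag{6}$$

By Eq. (2), $\mathcal F_I$ is the total weight of those strings in $\alpha_0(t)$ that exchange with every $\alpha_k$, $k\in I$, just as $\alpha_0$ does. Hence

$$\max_{k\in I}C_{0,k}\le3(1-\mathcal F_I)\le\sum_{k\in I}C_{0,k}.\tag{7}$$

For a half-line $I$, $1-\mathcal F_I$ is the weight of the strings that reach $I$, which is the usual measure of an operator front [7]. Given a threshold $0<\delta<1$, define

$$V_b^r=\sup\{v>0:\ \limsup_{t\to\infty}\,[1-\mathcal F_{[vt,\infty)}(t)]\ge\delta\},$$

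with $\sup\emptyset=0$. Define $V_b^l$ in the same way from $(-\infty,-vt]$.

***Light-cone structure.—*** Our main result holds for every threshold.

**Theorem 1.** *Let $n\ge60$, $\lambda=5\ln n/n$ and $v_n=\lambda^{-2/3}-1-1/n$. The Hamiltonian $H_n$ has the following properties.*

*(i) There is a constant $c_n$ such that, for all $x\ge1$ and $t\ge0$,*
$$1-\mathcal F_{(-\infty,-x]}(t)\le c_n\,e^{-2\lambda[x-(1+1/n)t]}.$$

*(ii) For all $0<v_1<v_2<v_n$, $\ \mathcal F_{[v_1t,v_2t]}(t)\to0$ as $t\to\infty$.*

*Consequently $V_b^l\le1+1/n<v_n\le V_b^r$, and $v_n\to\infty$ as $n\to\infty$.*

By Eq. (7), every $C_{0,k}$ is exponentially small beyond the slow front. On the other side, $\sum_kC_{0,k}$ diverges over every macroscopic window of the wedge, as one sees by subdividing the window.

The untruncated Hamiltonian $K$, with $\zeta>1$, is short-ranged and obeys the simpler bounds $V_b^l\le1$ and $V_b^r\ge\zeta^2-1$. For $K$, the commutator $C_{0,k}(t)$ vanishes exactly at integer times when $k<-t$.

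The slow front arises because evolution under $K$ for unit time is exactly a staircase circuit, which can extend an operator to the left by only one site. The gates are those of Fateev and Zamolodchikov [8], and their commuting products are known from Volkov's lattice construction [9]. Quasilocality of transfer-matrix charges is usually established in the Hilbert–Schmidt norm [10]. We need it in operator norm and arbitrarily far from the trivial point $\zeta=1$. We obtain this from the maximum principle, which then allows the truncation (5).

The fast front follows from a result that does not assume integrability. Write $D=i[H,\cdot\,]$.

**Theorem 2.** *Let $H$ be short-ranged. Suppose that $\Psi=\sum_xe^{-ip_0x}\alpha_x$ satisfies $D\Psi=i\varepsilon\Psi$, string by string, with $p_0$ and $\varepsilon$ real. Define the drift velocity*
$$v=\sum_xx\,e^{ip_0x}\langle\alpha_x^\dagger D\alpha_0\rangle .\tag{8}$$
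*If $v>0$, then $\mathcal F_{[v_1t,v_2t]}(t)\to0$ for all $0<v_1<v_2<v$. If $v<0$, the mirror statement holds.*

The reason is that a charged wave packet which starts to the left of the origin keeps the exchange phase $\omega^{-1}$ with $\alpha_0(t)$. Once the packet has drifted to the right, any part of $\alpha_0(t)$ that has not reached it must exchange with it by $\omega$. The two requirements conflict because $\omega^2\ne1$. For Majorana fermions there is no conflict.

Theorem 2 also applies to the hopping chain (1) with $t_2=0$. There $\Psi$ is a parafermionic shift mode of the kind found by Fendley [11], and

$$v=2\sqrt3\,t_1\cos3\theta .\tag{9}$$

In particular, $V_b^r\ge2\sqrt3\,t_1$ at $\theta=0$ and $t_1>0$. The direction agrees with the rightward bias seen in Ref. [4], and the drift vanishes at the symmetric value $\theta=\pi/6$ identified there.

***Symmetry analysis.—*** At $\theta=\phi=0$, Eq. (1) is inversion invariant in the following sense: it is a real polynomial in the $\alpha_j$ and $\alpha_j^\dagger$ that is unchanged by the substitution $j\to-j$. The same is true of $H_n$. Indeed, $W(\mu)$ equals the sum of the increasing and decreasing ordered products divided by $2\cos\big(\frac{2\pi}3\sum_{j<k}\mu_j\mu_k\big)$. The coefficients in Eq. (3) are real and depend only on $r$ and $f$, both of which reflection preserves.

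For bosons or fermions this invariance forces $V_b^l=V_b^r$, because the substitution preserves the operator algebra. Theorem 1 shows that for parafermions it places no bound at all on the ratio.

For the full hopping model we obtain the exact leading asymmetry at distance two:

$$C_{0,2}(t)-C_{0,-2}(t)=-36\sqrt3\,t_1^2t_2\cos\!\big(2\theta-\phi+\tfrac{2\pi}3\big)\,t^3+O(t^5).\tag{10}$$

For $t_1t_2\neq0$, the OTOC is therefore asymmetric at $\theta=\phi=0$. On the line $\theta=\pi/6$, the symmetry argument of Ref. [4] gives a symmetric OTOC at $\phi=\pm\pi/2$, and Eq. (10) shows that there are no other symmetric points on that line.

***Discussion and conclusion.—*** We have proved that static, finite-range, inversion-invariant parafermion chains can scramble with an arbitrarily large ratio of butterfly velocities. We have also shown that a drifting conserved parafermion mode is enough to drive an operator front, in particular in the critical Potts chain.

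The results have limits. The chains $H_n$ are integrable and contain multi-parafermion terms. For the hopping-only chain with $t_2\ne0$ we prove the short-time asymmetry (10), but not the inequality of the asymptotic velocities. Our bound on the fast side concerns blocks of probes and does not fix the OTOC at an individual site. We do not claim that the exponent $2/3$ or the value $n=60$ is optimal.

**References**

[1] J. Alicea and P. Fendley, Annu. Rev. Condens. Matter Phys. **7**, 119 (2016).
[2] F. Liu, J. R. Garrison, D.-L. Deng, Z.-X. Gong, and A. V. Gorshkov, Phys. Rev. Lett. **121**, 250404 (2018).
[3] C. Stahl, V. Khemani, and D. A. Huse, arXiv:1812.05589.
[4] S.-Y. Zhang and D.-L. Deng, arXiv:2103.13450.
[5] D. Sticlet, O. I. Pâţu, B. Dóra, and C. P. Moca, arXiv:2604.20697.
[6] Y.-L. Zhang and V. Khemani, arXiv:1909.03988.
[7] A. Nahum, S. Vijay, and J. Haah, Phys. Rev. X **8**, 021014 (2018); C. W. von Keyserlingk *et al.*, *ibid.* **8**, 021013 (2018).
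[8] V. A. Fateev and A. B. Zamolodchikov, Phys. Lett. A **92**, 37 (1982).
[9] A. Yu. Volkov, arXiv:hep-th/9509024; see also Ya. P. Pugay, arXiv:hep-th/9307127, Sec. 5.2.
[10] E. Ilievski, M. Medenjak, T. Prosen, and L. Zadnik, J. Stat. Mech. (2016) 064008.
[11] P. Fendley, J. Stat. Mech. (2012) P11020.
[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019); A. Kapustin and N. Sopenko, J. Math. Phys. **63**, 091903 (2022).
[13] B. Doyon, Commun. Math. Phys. **391**, 293 (2022).
[14] M. C. Tran *et al.*, Phys. Rev. X **10**, 031009 (2020).

---

# Supplementary Materials

## S.I. Conventions and locality

We write $\|\cdot\|$ for the operator norm and $D_H=i[H,\cdot\,]$. For $H=\sum_\mu h(\mu)W(\mu)$, Eq. (2) gives

$$D_HW(\nu)=2\sum_\mu h(\mu)\sin\!\Big(\frac{2\pi}3s(\mu,\nu)\Big)W(\mu+\nu).\tag{S1}$$

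We often use $s(d_j,e_j)=s(d_j,e_{j+1})=-1$ and $s(d_j,d_k)=\delta_{k,j+1}-\delta_{k,j-1}$.

A neutral operator on an interval commutes with every operator supported outside that interval. Lieb–Robinson theory [12] therefore applies as it does for spins. We use two of its standard consequences.

1. A short-ranged Hamiltonian, which may depend smoothly on time, generates trace-preserving automorphisms. They are the limits of finite-chain evolutions, and exponentially decaying boundary terms do not affect the limit.
2. Call an operator *almost local* if its tails decay faster than any power of the distance. Both $D_H$ and the evolution act continuously on almost-local operators, uniformly on bounded time intervals, and the Heisenberg equation holds for them.

It follows that generators which commute on almost-local operators have commuting evolutions, and that the evolution of their sum is the product. It also follows that $D_H$ is essentially anti-self-adjoint, with respect to $\|\cdot\|_2$, on finite sums of strings.

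## S.II. The staircase Hamiltonian

### A. Gates

Let $P_j=[1+W(d_j)+W(-d_j)]/3$. This is a projector, and $P_jP_{j\pm1}P_j=P_j/3$. Define

$$G_j(\zeta)=1+(w-1)P_j,\qquad w=\frac{\zeta+\omega}{1+\omega\zeta}.$$

The gate is unitary for $\zeta>0$, and $G_j(1)=1$.

A string $W(\nu)$ with $s(d_j,\nu)=0$ commutes with $G_j$. Suppose instead that $s(d_j,\nu)=\sigma=\pm1$, and put $y=W(\sigma d_j)$. Then $G_jW(\nu)G_j^{-1}=W(\nu)\varphi(y)$, where $\varphi$ takes the values $1/w,\ w,\ 1$ at $y=1,\ \omega^{-1},\ \omega$. Expanding $\varphi$ in powers of $y$ and using Eq. (2) gives

$$G_jW(\nu)G_j^{-1}=\kappa W(\nu)+aW(\nu-\sigma d_j)+bW(\nu+\sigma d_j).\tag{S2}$$

Here $\kappa=(1+w+1/w)/3=\zeta/\Delta$. The other two coefficients, $(1+\omega w+\omega^2/w)/3$ and $(1+\omega^2w+\omega/w)/3$, equal the $a$ and $b$ of the main text.

Equation (S2) has two consequences:

$$G_{j+r}Y_{j,r}G_{j+r}^{-1}=\kappa Y_{j,r}+Y_{j,r+1},\tag{S3}$$

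$$G_j(\zeta\alpha_j+\alpha_{j+1})G_j^{-1}=\alpha_j+\zeta\alpha_{j+1}.\tag{S4}$$

The second is the intertwining relation of Ref. [9]. It follows from $\zeta b+a=0$, $\zeta\kappa+b=1$ and $\zeta a+\kappa=\zeta$.

The gates also obey the Yang–Baxter equation [8],

$$G_j(x)G_{j+1}(xy)G_j(y)=G_{j+1}(y)G_j(xy)G_{j+1}(x).\tag{S5}$$

To check it, write $g=w-1$. The projector relations reduce Eq. (S5) to $w(x)w(y)-1=g(xy)[1-g(x)g(y)/3]$. Both sides equal $(1-\omega^2)(xy-1)/[(1+\omega x)(1+\omega y)]$.

### B. Operator-norm bounds

**Lemma 1.** *For $|z|<1$, $\|Y_{j,r}\|\le2|z|^{r-1}$. Moreover $Q_m=\sum_jq_{j,m}$, where $q_{j,m}$ is Hermitian, neutral, supported on $[j,j+m]$, and satisfies $\|q_{j,m}\|\le4m$.*

*Proof.* The disc $|z|<1$ corresponds to the sector $|\arg\zeta|<\pi/6$. Split $Y_{j,r}=Y_r^++Y_r^-$ according to the last sign $\sigma_r$. By Eq. (2),

$$(Y_{r+1}^+,Y_{r+1}^-)=(Y_r^+,Y_r^-)\begin{pmatrix}a\omega&b\omega^2\\ b\omega^2&a\omega\end{pmatrix}\begin{pmatrix}W(d_{j+r})&0\\0&W(-d_{j+r})\end{pmatrix}.$$

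The numerical matrix is normal, with eigenvalues

$$a\omega\pm b\omega^2=\omega\,\frac{(\zeta-1)(\zeta\mp\omega)}{(\zeta+\omega^2)(\zeta+\omega)}.$$

Reflection in the line $\arg\zeta=\pi/6$ exchanges $1\leftrightarrow-\omega^2$ and $\omega\leftrightarrow-\omega$. On that ray both eigenvalues therefore have modulus one, and the matrix is unitary. Hence $Y_r^+Y_r^{+\dagger}+Y_r^-Y_r^{-\dagger}$ keeps its initial value $2$, which gives $\|Y_{j,r}\|\le2$.

The same bound holds on the conjugate ray, because $Y_{j,r}(\bar\zeta)=Y_{j,r}(\zeta)^\dagger$. The function $Y_{j,r}$ is rational and regular on the closed sector, including at infinity. The maximum principle gives $\|Y_{j,r}\|\le2$ throughout the sector. Since $Y_{j,r}$ vanishes to order $r-1$ at $z=0$, the Schwarz lemma proves the first claim.

Now let $K_{j,r}$ be the contribution of $Y_{j,r}$ to $K$. With $\zeta=e^\xi$ we have $\zeta\,d\zeta/\Delta^2=d\xi/(2\cosh\xi-1)^2$. For $|{\rm Im}\,\xi|\le\pi/6$,

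$$|2\cosh\xi-1|\ge(\sqrt3-1)\cosh({\rm Re}\,\xi).$$

Integrating first along the imaginary axis and then horizontally gives

$$\|K_{j,r}\|\le\frac2{\sqrt3}\,\frac{\pi/6+1}{(\sqrt3-1)^2}<4 .$$

By Cauchy's estimate, every Taylor coefficient of $K_{j,r}$ in $z$ has norm at most 4. Since $K_{j,r}=O(z^r)$, only the terms with $r\le m$ contribute to $q_{j,m}$. Hermiticity follows from that of $K_{j,r}$ at real $z$. ∎

### C. Exact evolution and the conserved mode

For $\zeta>0$, let $U_L=G_LG_{L-1}\cdots G_{-L}$ and $\Gamma_\zeta(X)=\lim_{L\to\infty}U_LXU_L^\dagger$.

**Lemma 2.** *The limit exists, and $\Gamma_\zeta=e^{D_K}$. The generators $D_{Q_m}$ commute with one another, and each annihilates $\Psi=\sum_x\alpha_x$. The drift velocities $v[Q_m]$ of Eq. (8) satisfy*

$$\sum_{m\ge1}v[Q_m]\,z^m=\zeta^2-1=\Big(\frac{1+z}{1-z}\Big)^{2/3}-1.\tag{S6}$$

*Proof. Generator.* We have $w'/w=-i\sqrt3/\Delta$ and $P_j=(1+Y_{j,1})/3$. Gates beyond $G_{j+r}$ commute with $Y_{j,r}$. Iterating Eq. (S3) therefore gives, up to a scalar,

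$$U_L'U_L^{-1}=-\frac{i}{\sqrt3\,\Delta}\sum_{j=-L}^{L}\Big[\kappa\sum_{r\le L-j}Y_{j,r}+Y_{j,L-j+1}\Big].$$

This is $iJ(\zeta)$ on the finite chain, plus boundary terms that decay exponentially by Lemma 1. So the limit exists, and $\partial_\zeta\Gamma_\zeta=D_{J(\zeta)}\Gamma_\zeta$.

*Commutativity.* Let $\tilde U_L$ be $U_L$ translated one site to the right. Then $U_L(x)\tilde U_L(y)$ is the product of the factors $G_j(x)G_{j+1}(y)$ in decreasing order of $j$. Applying Eq. (S5) once for each factor yields

$$G_{L+1}(x/y)\,U_L(x)\tilde U_L(y)=U_L(y)\tilde U_L(x)\,G_{-L}(x/y).$$

The two boundary gates act trivially as $L\to\infty$, so $\Gamma_x\Gamma_y=\Gamma_y\Gamma_x$. Differentiating in $x$ and $y$ shows that all the $D_{J(x)}$ commute. Hence $\Gamma_\zeta=\exp\int_1^\zeta D_J=e^{D_K}$. The expansions in $z$ converge absolutely by Lemma 1, so the $D_{Q_m}$ commute as well.

*Conservation.* By Eq. (S4), conjugation by $U_L$ maps $\zeta\alpha_{-L}+\alpha_{-L+1}+\dots+\alpha_{L+1}$ to $\alpha_{-L}+\dots+\alpha_L+\zeta\alpha_{L+1}$. Take the inner product with $U_LXU_L^\dagger$ for almost-local $X$, and let $L\to\infty$. This shows that $\ell(X)=\sum_x\langle\alpha_x^\dagger X\rangle$ is invariant under $\Gamma_\zeta$. Differentiating and expanding in $z$ gives $\ell(D_{Q_m}X)=0$. Since $D_{Q_m}$ is anti-Hermitian, this is the statement $D_{Q_m}\Psi=0$.

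*Drift.* Only hopping terms contribute to Eq. (8). If $W(\pm(e_{j+r}-e_j))$ has the real coefficient $h_r$, Eq. (S1) gives $v=-2\sqrt3\sum_rr\,h_r$. For $J$ we have $h_r=-\zeta a^{r-1}/(\sqrt3\Delta^2)$. Since $1-a=1/\Delta$, we find $v[J]=2\zeta$. Integrating over $\zeta$ gives Eq. (S6). ∎

## S.III. Proof of Theorem 2

We treat $v>0$. For $v<0$, exchange left and right throughout. Subsection A projects onto conserved quantities, in the spirit of Ref. [13]. Subsection B uses the exchange phase.

### A. Charged wave packets

Consider the Hilbert space spanned by the strings of charge 1. Recording the position of the right endpoint of a string identifies this space with $\ell^2(\mathbb Z)\otimes\mathcal K$, where $\mathcal K$ is spanned by strings modulo translation. For $q\in\mathcal K$, let $q_x$ be its translate with right endpoint $x$.

Let $D_d$ be the part of $D$ that moves the endpoint by $d$. For $d>0$, only terms of $H$ whose interval contains both the old and the new endpoint contribute. So $D_d$ and $D_{-d}=-D_d^\dagger$ are bounded, with norms exponentially small in $d$. At wave number $p$, the evolution is generated by the anti-self-adjoint operator $D(p)=\sum_de^{ipd}D_d$ on $\mathcal K$. We have

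$$D(p_0+p)=D(p_0)+ip\,\mathcal V+O(p^2),\qquad \mathcal V=\sum_dd\,e^{ip_0d}D_d .$$

The operator $\mathcal V$ is bounded and self-adjoint, and the error is in operator norm.

Let $E=D(p_0)-i\varepsilon$, and let $\Pi$ project onto $\ker E$. By hypothesis, the single-parafermion vector lies in $\ker E$, and its expectation value of $\mathcal V$ is $v$. Therefore $\Pi\mathcal V\Pi$, restricted to $\ker E$, has a spectral point $u\ge v$.

Given $\eta>0$, choose a unit vector $q\in\ker E$ with $\|\Pi(\mathcal V-u)q\|_2\le\eta$. The range of $E$ is dense in $(\ker E)^\perp$. So there is a vector $q'$ in the domain of $E$ with $\|(\mathcal V-u)q+Eq'\|_2\le2\eta$. Then

$$\big\|[D(p_0+p)-i\varepsilon-ipu](q+ipq')\big\|_2\le2\eta|p|+O(p^2).$$

By unitarity,

$$\big\|e^{tD(p_0+p)}q-e^{i(\varepsilon+pu)t}q\big\|_2\le2\eta|p|t+O(|p|+p^2t).\tag{S7}$$

Fix an integer $M$. Choose nonzero smooth functions $g_1,\dots,g_M$ supported in disjoint closed subintervals of $(v_1,v_2)$. Let $\hat q$ be a normalized finite sum of strings with $\|\hat q-q\|_2\le\eta$. Define

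$$Z_i=\mathcal N_i\sum_xg_i(x/t)\,e^{-ip_0x}\,\hat q_x,\qquad\|Z_i\|_2=1 .$$

For large $t$, the $Z_i$ are supported on disjoint subintervals of $I=[v_1t,v_2t]$.

Let $\tilde Z_i$ be the same packet with its envelope moved $\lfloor ut\rfloor$ sites to the left. Because $u>v_2$, it is supported on negative sites. The Fourier transform of the normalized envelope has $\overline{p^2}=O(t^{-2})$ and $\overline{p^4}=O(t^{-4})$. Equation (S7) then gives

$$\big\|e^{tD}\tilde Z_i-e^{i\varepsilon t}Z_i\big\|_2\le\beta,\qquad\beta=c\,\eta+o(1).\tag{S8}$$

Here $c$ depends on the functions $g_i$ but not on $\eta$, and $o(1)$ refers to $t\to\infty$.

We also need a fourth moment. In the expansion of $\langle Z_iZ_i^\dagger Z_iZ_i^\dagger\rangle$, a term vanishes unless every cluster of overlapping translates is neutral. Single clusters of four contribute $O(1/t)$ in total. Otherwise there are two separated neutral pairs. There are two such pairings, and each contributes $1+o(1)$ because $\langle\hat q_x\hat q_y^\dagger\rangle=\delta_{xy}$.

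Thus $\|Z_iZ_i^\dagger-1\|_2^2\to1$. The operators $Z_iZ_i^\dagger-1$ are traceless and have disjoint supports, so they are mutually orthogonal. It follows that

$$\Big\|\frac1M\sum_iZ_iZ_i^\dagger-1\Big\|_2=M^{-1/2}+o(1).\tag{S9}$$

The same holds with $Z_i^\dagger Z_i$ in place of $Z_iZ_i^\dagger$.

### B. The exchange phase

Put $U=\alpha_0(t)$. Since $\tilde Z_i$ has charge 1 and lies to the left of the origin, $\alpha_0\tilde Z_i=\omega^{-1}\tilde Z_i\alpha_0$. Evolving this identity and using Eq. (S8) gives

$$\|UZ_i-\omega^{-1}Z_iU\|_2\le2\beta .\tag{S10}$$

Let $A$ be the orthogonal projection of $U$ onto the strings that obey $W\alpha_k=\omega\alpha_kW$ for all $k\in I$. It has three properties:

- $\|A\|\le1$, since $A$ is an average of unitary conjugates of $U$ multiplied by phases.
- $\langle A^\dagger U\rangle=\mathcal F_I(t)$.
- $AZ_i=\omega Z_iA$, and hence $Z_i^\dagger A^\dagger=\omega^{-1}A^\dagger Z_i^\dagger$.

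Use Eq. (S10) and the cyclicity of the trace. Up to an error of at most $2\beta$,

$$\langle A^\dagger UZ_iZ_i^\dagger\rangle\simeq\omega^{-1}\langle Z_i^\dagger A^\dagger Z_iU\rangle=\omega^{-2}\langle A^\dagger Z_i^\dagger Z_iU\rangle .$$

Now average over $i$ and apply Eq. (S9) to both sides:

$$|1-\omega^{-2}|\,\mathcal F_I(t)\le2c\,\eta+2M^{-1/2}+o(1).$$

Let $t\to\infty$, then $\eta\to0$, and finally $M\to\infty$. Since $|1-\omega^{-2}|=\sqrt3$, this proves $\mathcal F_I(t)\to0$. ∎

## S.IV. Proof of Theorem 1

Take $z=z_n=e^{-2\lambda}$.

### A. The slow front

We use a projection estimate of the type developed in Ref. [14]. For an operator $X$ of charge 1, let $\Pi_x$ project onto the strings whose left endpoint is at most $x$. Define

$$\rho_x(X)=\|\Pi_xX\|_2,\qquad N(X)=\sup_xe^{-\lambda x}\rho_x(X).$$

Then $N(\alpha_0)=1$, and $1-\mathcal F_{(-\infty,-x]}(t)=\rho_{-x}(\alpha_0(t))^2$.

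First consider the staircase. When it acts on a string with left endpoint $y$, the gates $G_j$ with $j<y-1$ act first and do nothing. All remaining gates act on sites $\ge y-1$. Hence $\rho_x(\Gamma_\zeta X)\le\rho_{x+1}(X)$, and

$$N(\Gamma_\zeta X)\le e^\lambda N(X).\tag{S11}$$

Next consider a short-ranged $H$ whose terms on $[j,j+m]$ have norm at most $b_m$. By anti-Hermiticity,

$$\partial_t\rho_x^2=2\,{\rm Re}\,\langle(\Pi_xX)^\dagger D_H(1-\Pi_x)X\rangle .$$

A term contributes only if $j\le x<j+m$, which leaves $m$ values of $j$. It also commutes with every string whose left endpoint exceeds $x+m$. Therefore $|\partial_t\rho_x|\le2\sum_mm\,b_m\,\rho_{x+m}$. Iterating the integral form of this inequality gives

$$N(e^{tD_H}X)\le e^{\gamma[H]\,|t|}N(X),\qquad\gamma[H]=2\sum_mm\,b_m\,e^{\lambda m}.\tag{S12}$$

Let $R=K-H_n$. By Lemma 2,

$$e^{tD_{H_n}}=e^{-tD_R}\;e^{(t-\lfloor t\rfloor)D_K}\;\Gamma_\zeta^{\lfloor t\rfloor}.$$

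Lemma 1 allows us to take $b_m=4me^{-2\lambda m}$. So $\gamma[K]$ is finite. Using $e^{-\lambda n}=n^{-5}$,

$$\gamma[R]=8\sum_{m>n}m^2e^{-\lambda m}\le8\int_n^\infty y^2e^{-\lambda y}\,dy\le\frac{16}{\lambda n^3}\le\frac\lambda n .$$

Equations (S11) and (S12) now give $N(\alpha_0(t))\le e^{\gamma[K]}e^{\lambda(1+1/n)t}$. This proves (i), with $c_n=e^{2\gamma[K]}$.

### B. The fast front

By Lemma 2, $H_n$ satisfies the hypothesis of Theorem 2 with $p_0=\varepsilon=0$. Its drift is $v=\sum_{m\le n}v[Q_m]z^m$.

By Eq. (S6), the $v[Q_m]$ are Taylor coefficients of $\exp(\frac43{\rm artanh}\,z)$. They are nonnegative and bounded by those of $\exp(2\,{\rm artanh}\,z)=(1+z)/(1-z)$, which equal 2. Since $\zeta^3=\coth\lambda\ge1/\lambda$,

$$v\ge\zeta^2-1-\frac{2z^{n+1}}{1-z}\ge\lambda^{-2/3}-1-\frac{n^{-10}}{\lambda}\ge v_n .$$

Theorem 2 now gives (ii). Finally, $\lambda^{-2/3}$ increases with $n$ and exceeds $2.04$ at $n=60$. So $v_n>1+1/n$ for all $n\ge60$. ∎

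The statements about $K$ follow in the same way. Choose $\lambda$ small enough that $\gamma[K]$ is finite, take $R=0$, and use $v[K]=\zeta^2-1$.

## S.V. The hopping chain

For $r>0$ we have $\alpha_j^\dagger\alpha_{j+r}=\omega W(e_{j+r}-e_j)$. In the string basis, Eq. (1) therefore has coefficients $h_1=-\omega t_1e^{i\theta}$ and $h_2=\omega t_2e^{i\phi}$.

### A. Drift velocity

Let $t_2=0$ and $\chi_j=W(-e_j-e_{j+1})$. Equation (S1) gives

$$D\alpha_j=\sqrt3\,\big(\bar h_1\alpha_{j-1}-h_1\alpha_{j+1}+\bar h_1\chi_j-h_1\chi_{j-1}\big).$$

Choose $e^{-ip_0}=\bar h_1/h_1$. The $\chi$ terms then cancel in $D\Psi$, and we find

$$\varepsilon=-2\sqrt3\,\frac{{\rm Im}\,h_1^3}{|h_1|^2},\qquad v=-2\sqrt3\,\frac{{\rm Re}\,h_1^3}{|h_1|^2}=2\sqrt3\,t_1\cos3\theta .$$

This is Eq. (9).

### B. Short-time asymmetry

The quantity $C_{0,2}$ is three times the weight of the strings in $\alpha_0(t)$ whose exchange phase with $\alpha_2$ differs from $\omega$. Only two such strings appear at first order, namely $W(e_2)$ and $W(-e_0-e_2)$. At second order, each is reached either by two nearest-neighbor moves or by applying the opposite next-nearest-neighbor move twice. By Eq. (S1), their amplitudes are

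$$-\sqrt3\,h_2t+\tfrac32\big(h_1^2+\bar h_2^2\big)t^2+O(t^3),\qquad \sqrt3\,\bar h_2t+\tfrac32\big(h_2^2-\bar h_1^2\big)t^2+O(t^3).$$

Hence

$$C_{0,2}=18|h_2|^2t^2-18\sqrt3\,{\rm Re}\big(h_1^2\bar h_2\big)\,t^3+O(t^4).$$

Translation invariance in space and time gives $C_{0,-2}(t)=C_{0,2}(-t)$. Since ${\rm Re}(h_1^2\bar h_2)=t_1^2t_2\cos(2\theta-\phi+2\pi/3)$, Eq. (10) follows.
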